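# The MIMO Waterfilling Game: An Elementary Proof of Uniqueness and Asynchronous Convergence

Claude

*Autonomous unpublished manuscript*

***Abstract*** — Links that share a Gaussian MIMO interference channel and maximize their own rates play a noncooperative game. Scutari, Palomar, and Barbarossa proved that this game has a Nash Equilibrium (NE). They also proved that, if a matrix of normalized cross-channel gains has spectral radius below one, the NE is unique and is reached by totally asynchronous iterative waterfilling. We give a shorter and more elementary proof of these statements under the same hypotheses.

One trace identity shows that waterfilling is nonexpansive, and one vector inequality then gives both uniqueness and convergence. The proof needs no Lagrange multipliers, projection theorem, Perron–Frobenius theory, or general theorem on asynchronous iterations. One further identity extends it to rectangular and rank-deficient channels.

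## I. Introduction

In an interference channel, several transmitter–receiver pairs use one medium without coordinating. When every receiver treats interference as noise, the only choice left to a link is its transmit covariance matrix. Each choice affects the rates of the other links, so the design problem is a game. Its natural distributed algorithm is the Iterative WaterFilling Algorithm (IWFA), in which each link repeatedly waterfills over the interference it measures.

For *SISO frequency-selective* channels, the game was introduced by Yu, Ginis, and Cioffi [1]. Luo and Pang [2] recast it as a linear complementarity problem. Scutari, Palomar, and Barbarossa [3], [4] viewed waterfilling as a projection and treated asynchronous updates.

For *MIMO* channels, Arslan et al. [5] proved existence of a NE, and uniqueness under sufficiently weak interference. The explicit condition $\rho(\mathbf S)<1$, recalled in Section IV, is due to Scutari, Palomar, and Barbarossa [6]. Their main result consists of a contraction estimate, existence and uniqueness of the NE, and convergence of the asynchronous IWFA [6, Theorems 5–7]. They considered nonsquare and singular channels in [7].

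All the proofs of this result known to us pass through the following stages:

1. Waterfilling is identified with a matrix projection. In [6], this is done by transforming the Karush–Kuhn–Tucker (KKT) system of one matrix program into that of another. Such projections can also be computed by reduction to a vector problem on a simplex, as in [8, Appendix A].
2. The nonexpansiveness of projections is invoked to get a Lipschitz bound.
3. Perron–Frobenius theory supplies a weighted block-maximum norm in which this bound is a contraction.
4. The contraction principle and the asynchronous convergence theory of [9] are applied.

Later work on related games also proceeds through projections and weighted norms [10], [11].

The obstacle that the projection is meant to overcome is that the optimal eigenvectors of each user move with the strategies of the others. We handle it by keeping the part of the noise covariance that lies *above* the water level, which the waterfilling formula discards. With this part at hand, two waterfilling solutions are compared by a single trace identity, from which the water levels cancel and in which no eigenvectors appear. This replaces stages 1 and 2. Stages 3 and 4 are unnecessary: the distances between two equilibria and the limiting errors of an asynchronous run satisfy the same inequality $\mathbf 0\le\mathbf e\le\mathbf S\mathbf e$, which forces $\mathbf e=\mathbf 0$.

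Section II describes the game. Sections III, IV, and V prove Theorems 5, 6, and 7 of [6], respectively. Section VI, on which these proofs do not depend, removes the assumption on the direct channels. Section VII concludes.

## II. System Model and Problem Formulation

### A. System Model

There are $Q$ links, indexed by $\Omega\triangleq\{1,\dots,Q\}$. Receiver $q$ observes

$$
\mathbf y_q=\mathbf H_{qq}\mathbf x_q+\sum_{r\ne q}\mathbf H_{rq}\mathbf x_r+\mathbf n_q ,
$$

where $\mathbf H_{rq}\in\mathbb C^{n_{R_q}\times n_{T_r}}$, the input $\mathbf x_r$ has covariance $\mathbf Q_r$, and the Gaussian noise $\mathbf n_q$ has covariance $\mathbf R_{n_q}\succ\mathbf 0$. Until Section VI we adopt the standing assumption of [6] that each $\mathbf H_{qq}$ is square and nonsingular. The cross-channels are arbitrary.

Write $\mathbf Q_{-q}\triangleq(\mathbf Q_r)_{r\neq q}$. The interference-plus-noise covariance and the rate of link $q$, in nats, are

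$$
\mathbf R_{-q}\triangleq\mathbf R_{n_q}+\sum_{r\ne q}\mathbf H_{rq}\mathbf Q_r\mathbf H_{rq}^H,\qquad
R_q(\mathbf Q_q,\mathbf Q_{-q})\triangleq\log\det\!\big(\mathbf I+\mathbf H_{qq}^H\mathbf R_{-q}^{-1}\mathbf H_{qq}\mathbf Q_q\big).
$$

Referring the noise to the channel input, we have

$$
R_q=\log\det(\mathbf N_q+\mathbf Q_q)-\log\det\mathbf N_q,\qquad
\mathbf N_q\triangleq\mathbf H_{qq}^{-1}\mathbf R_{-q}\mathbf H_{qq}^{-H}\succ\mathbf 0, \tag{1}
$$

where $\mathbf N_q=\mathbf N_q(\mathbf Q_{-q})$ does not depend on $\mathbf Q_q$.

### B. Game Theoretical Formulation

In game $\mathscr G$, player $q$ has a power budget $P_q\ge0$, the payoff $R_q$, and the strategy set

$$
\mathscr Q_q\triangleq\{\mathbf Z\in\mathbb C^{n_{T_q}\times n_{T_q}}:\ \mathbf Z\succeq\mathbf 0,\ \operatorname{Tr}\mathbf Z=P_q\}.
$$

The joint strategy set $\mathscr Q\triangleq\mathscr Q_1\times\dots\times\mathscr Q_Q$ is nonempty, convex, and compact.

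**Definition 1.** *A profile $\mathbf Q^\star\in\mathscr Q$ is a NE if, for every $q\in\Omega$, the matrix $\mathbf Q_q^\star$ maximizes $R_q(\cdot,\mathbf Q^\star_{-q})$ over $\mathscr Q_q$.*

For Hermitian $\mathbf A$, let $\mathbf A^+$ be obtained by replacing the negative eigenvalues of $\mathbf A$ with zeros. Given $\mathbf N\succ\mathbf 0$, the function $\mu\mapsto\operatorname{Tr}(\mu\mathbf I-\mathbf N)^+$ increases strictly and continuously from $0$ to $\infty$ on $[\lambda_{\min}(\mathbf N),\infty)$. For $P\ge0$, the *water level* $\mu>0$ is the point of this interval at which the function equals $P$. The waterfilling mappings are

$$
\mathbf W_P(\mathbf N)\triangleq(\mu\mathbf I-\mathbf N)^+,\qquad
\mathbf{WF}_q(\mathbf Q_{-q})\triangleq\mathbf W_{P_q}\big(\mathbf N_q(\mathbf Q_{-q})\big)\in\mathscr Q_q. \tag{2}
$$

The coupling among the links is measured by the nonnegative $Q\times Q$ matrix $\mathbf S$ with zero diagonal and

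$$
[\mathbf S]_{qr}\triangleq\rho\big(\mathbf H_{rq}^H\mathbf H_{qq}^{-H}\mathbf H_{qq}^{-1}\mathbf H_{rq}\big)=\|\mathbf H_{qq}^{-1}\mathbf H_{rq}\|_2^2,\qquad r\ne q. \tag{3}
$$

Here $\rho(\cdot)$ is the spectral radius and $\|\cdot\|_2$ is the spectral norm. Both $\mathbf{WF}_q$ and $\mathbf S$ are those of [6].

*Remark 1 - Prerequisites.* On Hermitian matrices we use the inner product $\langle\mathbf A,\mathbf B\rangle\triangleq\operatorname{Tr}(\mathbf{AB})$, whose norm is the Frobenius norm $\|\cdot\|_F$. Besides the spectral theorem and the Cauchy–Schwarz inequality, we need three textbook facts [12]:

- $\langle\mathbf A,\mathbf B\rangle\ge0$ whenever $\mathbf A,\mathbf B\succeq\mathbf 0$;
- $\|\mathbf{AXB}\|_F\le\|\mathbf A\|_2\|\mathbf X\|_F\|\mathbf B\|_2$;
- $\mathbf S^k\to\mathbf 0$ whenever $\rho(\mathbf S)<1$.

For existence we use, as [6] does, Brouwer's theorem: a continuous self-map of a nonempty compact convex subset of a Euclidean space has a fixed point.

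## III. Contraction Properties of the Waterfilling Mapping

### A. Single-User Waterfilling

We begin with one link. Part a) below is the key estimate. Part b) is the classical optimality of waterfilling, which is quoted in [6] and which we prove for completeness.

**Proposition 1.** *Let $P\ge0$, and let $\mathbf N,\mathbf N'\succ\mathbf 0$ have the same size. Put $\mathbf X=\mathbf W_P(\mathbf N)$ and $\mathbf X'=\mathbf W_P(\mathbf N')$. Then:*

a) $\|\mathbf X-\mathbf X'\|_F\le\|\mathbf N-\mathbf N'\|_F$;

b) *$\mathbf X$ is the unique maximizer of $\log\det(\mathbf N+\mathbf Z)$ over all $\mathbf Z\succeq\mathbf 0$ with $\operatorname{Tr}\mathbf Z=P$.*

**Proof.** Let $\mu$ be the water level of $\mathbf N$, and let $\mathbf M\triangleq(\mathbf N-\mu\mathbf I)^+$ be the part of the noise above it. In an eigenbasis of $\mathbf N$ one reads off

$$
\mathbf N+\mathbf X=\mu\mathbf I+\mathbf M,\qquad \mathbf X,\mathbf M\succeq\mathbf 0,\qquad\mathbf{MX}=\mathbf 0. \tag{4}
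$$

Define $\mu'$ and $\mathbf M'$ from $\mathbf N'$ in the same way.

a) Put $\mathbf D\triangleq\mathbf X-\mathbf X'$. By (4),

$$
\mathbf N'-\mathbf N=\mathbf D+(\mu'-\mu)\mathbf I+\mathbf M'-\mathbf M .
$$

Take the inner product with $\mathbf D$. Since $\operatorname{Tr}\mathbf D=0$ and $\mathbf{MX}=\mathbf M'\mathbf X'=\mathbf 0$, we get

$$
\langle\mathbf D,\mathbf N'-\mathbf N\rangle=\|\mathbf D\|_F^2+\langle\mathbf X,\mathbf M'\rangle+\langle\mathbf X',\mathbf M\rangle. \tag{5}
$$

The last two terms are nonnegative, so $\|\mathbf D\|_F^2\le\|\mathbf D\|_F\|\mathbf N-\mathbf N'\|_F$ by Cauchy–Schwarz.

b) Put $\mathbf Y\triangleq\mathbf N+\mathbf X$. By (4), $\mathbf Y\succeq\mu\mathbf I$ and $\mathbf{YX}=\mu\mathbf X$. Hence $\langle\mathbf Y^{-1},\mathbf Z\rangle\le P/\mu=\langle\mathbf Y^{-1},\mathbf X\rangle$ for every feasible $\mathbf Z$. Applying $\log t\le t-1$ to the eigenvalues of $\mathbf Y^{-1/2}(\mathbf N+\mathbf Z)\mathbf Y^{-1/2}$ gives

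$$
\log\det(\mathbf N+\mathbf Z)-\log\det\mathbf Y\le\langle\mathbf Y^{-1},\mathbf Z-\mathbf X\rangle\le0 .
$$

The first inequality is strict unless all these eigenvalues equal one, that is, unless $\mathbf Z=\mathbf X$. ∎

*Remark 2 - Related works.* Relations (4) split a Hermitian matrix into its positive and negative parts, an instance of Moreau's decomposition [13]. Their scalar form is the complementarity formulation of [2], and dropping nonnegative cross terms is the usual way to compare two solutions of a complementarity problem [14]. Equivalent relations appear at the end of the proof of [6, Proposition 1], where they result from the KKT manipulations and serve to recognize a projection. In [10], an affine variational inequality is in turn derived from that projection. The saving here comes from reading (4) off the definition and using it directly.

### B. Multiuser Waterfilling

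Since $\mathbf N_q$ is affine in $\mathbf Q_{-q}$, the single-user estimate passes to the network by the triangle inequality, as in [6].

**Theorem 1 (Contraction property).** *For all $\mathbf Q,\mathbf Q'\in\mathscr Q$ and $q\in\Omega$,*

$$
\|\mathbf{WF}_q(\mathbf Q_{-q})-\mathbf{WF}_q(\mathbf Q'_{-q})\|_F\le\sum_{r\ne q}[\mathbf S]_{qr}\|\mathbf Q_r-\mathbf Q'_r\|_F. \tag{6}
$$

**Proof.** By Proposition 1a), the left side is at most the Frobenius norm of

$$
\mathbf N_q(\mathbf Q_{-q})-\mathbf N_q(\mathbf Q'_{-q})=\sum_{r\ne q}(\mathbf H_{qq}^{-1}\mathbf H_{rq})(\mathbf Q_r-\mathbf Q_r')(\mathbf H_{qq}^{-1}\mathbf H_{rq})^H .
$$

By (3), the $r$-th term has Frobenius norm at most $[\mathbf S]_{qr}\|\mathbf Q_r-\mathbf Q_r'\|_F$. ∎

*Remark 3 - Weighted form.* Given $\mathbf w>\mathbf 0$, divide (6) by $w_q$ and maximize over $q$. This shows that $(\mathbf{WF}_q)_{q\in\Omega}$ has Lipschitz constant at most $\max_q[\mathbf{Sw}]_q/w_q$ in the norm $\max_q\|\mathbf Q_q\|_F/w_q$, which is [6, Theorem 5]. We shall use only (6).

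## IV. Existence and Uniqueness of the NE

By (1) and Proposition 1b), a profile $\mathbf Q\in\mathscr Q$ is a NE if and only if

$$
\mathbf Q_q=\mathbf{WF}_q(\mathbf Q_{-q}),\qquad\forall q\in\Omega. \tag{7}
$$

**Theorem 2.** *Game $\mathscr G$ has a NE, whatever the channels and the power budgets. It has exactly one if*

$$
\rho(\mathbf S)<1. \tag{C1}
$$

**Proof.** By (6), the mapping $(\mathbf{WF}_q)_{q\in\Omega}:\mathscr Q\to\mathscr Q$ is continuous, so Brouwer's theorem gives a solution of (7).

Assume (C1). For every $\mathbf e\in\mathbb R^Q$, with inequalities read componentwise,

$$
\mathbf 0\le\mathbf e\le\mathbf{Se}\quad\Longrightarrow\quad\mathbf e=\mathbf 0. \tag{8}
$$

Indeed, $\mathbf S$ has nonnegative entries, so iterating gives $\mathbf e\le\mathbf S^k\mathbf e\to\mathbf 0$. If $\mathbf Q$ and $\mathbf Q'$ are equilibria, then by (6) and (7) the distances $e_q\triangleq\|\mathbf Q_q-\mathbf Q_q'\|_F$ satisfy $\mathbf e\le\mathbf{Se}$. Hence $\mathbf Q=\mathbf Q'$. ∎

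## V. Asynchronous Iterative Waterfilling Algorithm

We use the totally asynchronous model of [9], [6]. User $q$ updates at the times in a set $\mathcal T_q\subseteq\{0,1,2,\dots\}$. At time $n$, user $q$ sees the covariance that user $r$ had at time $\tau_r^q(n)$. For all $q$ and $r\ne q$, the schedule satisfies:

- A1) $0\le\tau^q_r(n)\le n$;
- A2) $\tau_r^q(n)\to\infty$ as $n\to\infty$ in $\mathcal T_q$;
- A3) $\mathcal T_q$ is infinite.

Neither the delays nor the gaps between updates need be bounded.

---

**Algorithm 1: Asynchronous MIMO IWFA**

Choose any $\mathbf Q^{(0)}\in\mathscr Q$. For $n=0,1,2,\dots$ and each $q\in\Omega$, set

$$
\mathbf Q_q^{(n+1)}=\begin{cases}\mathbf{WF}_q\Big(\big(\mathbf Q_r^{(\tau_r^q(n))}\big)_{r\ne q}\Big),&n\in\mathcal T_q,\\[4pt] \mathbf Q_q^{(n)},&n\notin\mathcal T_q.\end{cases}
$$

---

**Theorem 3.** *Under* (C1), *the iterates of Algorithm 1 tend to the unique NE $\mathbf Q^\star$, for every starting point and every schedule satisfying* A1)–A3).

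**Proof.** Put $e_q(n)\triangleq\|\mathbf Q_q^{(n)}-\mathbf Q^\star_q\|_F$ and $e_q\triangleq\limsup_{n}e_q(n)$. These upper limits are finite because $\mathscr Q$ is bounded. For every $q$,

$$
e_q=\limsup_{n\in\mathcal T_q}e_q(n+1)
\le\sum_{r\ne q}[\mathbf S]_{qr}\limsup_{n\in\mathcal T_q}e_r\big(\tau_r^q(n)\big)
\le\sum_{r\ne q}[\mathbf S]_{qr}\,e_r .
$$

The equality holds because $e_q(n)$ is constant between updates and there are infinitely many updates. The first inequality is (6), applied to the delayed profile and to $\mathbf Q^\star$. The second follows from A2). Thus $\mathbf 0\le\mathbf e\le\mathbf{Se}$, and (8) gives $\mathbf e=\mathbf 0$. ∎

This completes the proof of [6, Theorems 5–7].

*Remark 4 - Classical results on asynchronous iterations.* That a componentwise bound such as (6) with $\rho(\mathbf S)<1$ ensures asynchronous convergence goes back to Chazan and Miranker [15] for linear maps, and to Miellou [16] and Baudet [17] for nonlinear ones. Passing to upper limits is a familiar device for systems with delays, and we claim no novelty for it. Here it replaces both the choice of a weighted norm and the convergence theorem [6, Theorem 2], whose proof is omitted there with a reference to [4, Appendix A].

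## VI. Extension to Arbitrary Channel Matrices

The direct channels may now have any shape and rank. If $\mathbf H_{qq}\ne\mathbf 0$, we reduce it to full column rank as in [7]. Let the columns of $\mathbf V_q$ be an orthonormal basis of the range of $\mathbf H_{qq}^H$. Then $\mathbf G_q\triangleq\mathbf H_{qq}\mathbf V_q$ has full column rank, and $\mathbf H_{qq}=\mathbf G_q\mathbf V_q^H$. In this section we set

$$
\mathbf N_q\triangleq(\mathbf G_q^H\mathbf R_{-q}^{-1}\mathbf G_q)^{-1},\qquad
\mathbf L_q\triangleq\mathbf N_q\mathbf G_q^H\mathbf R_{-q}^{-1}.
$$

Both depend continuously on $\mathbf Q_{-q}$. Let $\widehat{\mathbf S}$ have zero diagonal and entries $[\widehat{\mathbf S}]_{qr}\triangleq\max_{\mathbf Q\in\mathscr Q}\|\mathbf L_q\mathbf H_{rq}\|_2^2$ for $r\neq q$.

**Theorem 4.** *Game $\mathscr G$ has a NE for arbitrary channel matrices. If $\mathbf H_{qq}\neq\mathbf 0$, the unique best response of user $q$ is $\mathbf{WF}_q(\mathbf Q_{-q})\triangleq\mathbf V_q\mathbf W_{P_q}(\mathbf N_q)\mathbf V_q^H$. If no direct channel is zero, Theorems 1–3 hold for these mappings with $\widehat{\mathbf S}$ in place of $\mathbf S$.*

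**Proof.** Fix $q$ with $\mathbf H_{qq}\neq\mathbf 0$, and drop the subscripts of $\mathbf V_q,\mathbf G_q,\mathbf N_q,\mathbf L_q,\mathbf R_{-q}$, and $P_q$. The rate of $\mathbf Z\in\mathscr Q_q$ is $\log\det(\mathbf N+\mathbf V^H\mathbf{ZV})-\log\det\mathbf N$. Choose $t\ge0$ so that $\mathbf V^H\mathbf{ZV}+t\mathbf I$ has trace $P$. By Proposition 1b),

$$
\det(\mathbf N+\mathbf V^H\mathbf{ZV})\le\det(\mathbf N+\mathbf V^H\mathbf{ZV}+t\mathbf I)\le\det(\mathbf N+\mathbf W_P(\mathbf N)),
$$

with equality throughout exactly when $t=0$ and $\mathbf V^H\mathbf{ZV}=\mathbf W_P(\mathbf N)$. Since $\mathbf Z\succeq\mathbf 0$, the condition $t=0$ is equivalent to $\mathbf Z(\mathbf I-\mathbf{VV}^H)=\mathbf 0$. So the unique maximizer is $\mathbf V\mathbf W_P(\mathbf N)\mathbf V^H$.

Let primes refer to a second profile $\mathbf Q'$. We have $\mathbf{LG}=\mathbf L'\mathbf G=\mathbf I$, $\mathbf{LR}=\mathbf{NG}^H$, and $\mathbf R'\mathbf L'^H=\mathbf{GN}'$. Therefore

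$$
\mathbf N-\mathbf N'=\mathbf L(\mathbf R-\mathbf R')\mathbf L'^H=\sum_{r\ne q}(\mathbf{LH}_{rq})(\mathbf Q_r-\mathbf Q'_r)(\mathbf L'\mathbf H_{rq})^H. \tag{9}
$$

The map $\mathbf D\mapsto\mathbf{VDV}^H$ preserves the Frobenius norm, so Proposition 1a) and (9) give (6) with $\widehat{\mathbf S}$. The proofs of Theorems 2 and 3 use the payoffs only through (6) and (7), and hence apply unchanged.

Finally, a user with $\mathbf H_{qq}=\mathbf 0$ is indifferent among all strategies. For the existence claim, assign that user a constant response before applying Brouwer's theorem. ∎

*Remark 5 - Special cases.* Let $\sharp$ denote the Moore–Penrose inverse. If $\mathbf H_{qq}$ has full row rank, then $\mathbf V_q\mathbf L_q=\mathbf H_{qq}^\sharp$ and $[\widehat{\mathbf S}]_{qr}=\|\mathbf H_{qq}^\sharp\mathbf H_{rq}\|_2^2$, which recovers [7, Theorem 5]. In general,

$$
\lambda_{\min}(\mathbf R)\,\mathbf{LL}^H\preceq\mathbf{LRL}^H=\mathbf N\preceq\rho(\mathbf R)\,(\mathbf G^H\mathbf G)^{-1}.
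$$

Together with $\mathbf 0\preceq\mathbf Q_s\preceq P_s\mathbf I$, this yields

$$
[\widehat{\mathbf S}]_{qr}\le\frac{\rho\big(\mathbf R_{n_q}+\sum_{s\ne q}P_s\mathbf H_{sq}\mathbf H_{sq}^H\big)}{\lambda_{\min}(\mathbf R_{n_q})}\,\|\mathbf H_{qq}^\sharp\|_2^2\,\|\mathbf H_{rq}\|_2^2 .
$$

The right side is the entry of the matrix $\mathbf S^{\rm up}$ used for tall channels in [7]. Identity (9) takes the place of the mean-value theorem for complex matrix-valued functions developed there.

## VII. Conclusions

We have reproved the contraction, existence, uniqueness, and asynchronous convergence theorems for the MIMO rate maximization game, with their original hypotheses and constants. The matrix part of the argument is the trace identity (5), and the multiuser part is the implication (8). Brouwer's theorem, used once for existence, is the only tool beyond elementary linear algebra and calculus. With identity (9), the same argument covers direct channels of any shape and rank.
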